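\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\G{\mathcal{G}}
\def\h{\mathcal{H}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bN{\overline{N}}

\begin{document}
\title[Spanning hypergraphs of bounded degree]{Minimum codegree thresholds for spanning hypergraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two hypergraph versions of the Bollob\'as--Eldridge--Catlin conjecture. Let $k\ge3$ and $\Delta\ge2$, and let $n$ be large. In a $k$-uniform hypergraph on $n$ vertices with no isolated vertex, minimum positive codegree $(1-\frac1{(k-1)\Delta+1})n-k+2$ forces every spanning hypergraph of maximum degree at most $\Delta$. For each $k$ this is the exact threshold for infinitely many $\Delta$. For the ordinary minimum codegree, $(1-\frac{1-o(1)}{\Delta})n$ suffices as $\Delta\to\infty$, and this is asymptotically optimal when $k$ is even and $\Delta+1$ is a power of two.
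\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem \cite{Di}, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge3$. Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Ca} conjectured that minimum degree $(\Delta n-1)/(\Delta+1)$ forces \emph{every} $n$-vertex graph of maximum degree at most $\Delta$. This was proved for $\Delta=2$ in \cite{AB,AF}, and for $\Delta=3$ and large $n$ in \cite{CSS}. The case of fixed $\Delta$ and large $n$ is the subject of a very recent preprint of Lin and Yang \cite{LY}, and we claim nothing new for graphs. Our concern is the same question for hypergraphs.

A \emph{$k$-graph} is a hypergraph all of whose edges have $k$ vertices. The \emph{degree} of a vertex set is the number of edges containing it. The \emph{minimum codegree} $\delta_{k-1}(\h)$ of a $k$-graph $\h$ is the least degree of a $(k-1)$-set, and the \emph{minimum positive codegree} $\delta^+_{k-1}(\h)$ is the least nonzero degree of a $(k-1)$-set. Maximum degree always refers to single vertices.

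Codegree thresholds have mostly been found for one spanning structure at a time. R\"odl, Ruci\'nski and Szemer\'edi treated tight Hamilton cycles \cite{RRS08} and perfect matchings \cite{RRS09}. For Hamilton $\ell$-cycles with $\ell<k/2$, the asymptotic result of H\`an and Schacht \cite{HS} was made exact by Han and Zhao \cite{HZ}; see \cite{LuY} for the recent resolution of their conjecture on larger $\ell$. Tilings are studied in \cite{DHLP,KM,LM,My}, and Pavez-Sign\'e, Sanhueza-Matamala and Stein \cite{PSS} embedded powers of tight cycles and hypergraphs of bounded tree-width. All these structures can be cut into small pieces by deleting few vertices. For arbitrary $k$-graphs of maximum degree $\Delta$, the best published bound we know follows from a packing theorem of Lu and Sz\'ekely \cite{LS}, and asks for codegree about $(1-\frac1{2ek\Delta})n$.

For positive codegree, Mycroft and Z\'arate-Guer\'en settled the case of maximum degree one, after Halfpap and Magnan \cite{HM} had done so for $k=3$.

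\begin{theorem}\cite{MZ}\label{thm:MZ}
Let $k\ge3$ and let $n$ be a sufficiently large multiple of $k$. Every $k$-graph $\h$ on $n$ vertices with no isolated vertex and $\delta^+_{k-1}(\h)\ge(1-\frac1k)n-(k-2)$ has a perfect matching.
\end{theorem}

We extend this to every maximum degree, with no assumption on the structure of the hypergraph being embedded.

\begin{theorem}[Main Result]\label{thm:main}
Let $k\ge3$, $\Delta\ge2$ and $M=(k-1)\Delta+1$, and let $n$ be sufficiently large. If $\h$ is a $k$-graph on $n$ vertices with no isolated vertex and
\begin{equation}\label{eq:deg}
\delta^+_{k-1}(\h)\ge\Big(1-\frac1M\Big)n-(k-2),
\end{equation}
then $\h$ contains every $k$-graph on $n$ vertices with maximum degree at most $\Delta$.
\end{theorem}

The bound \eqref{eq:deg} cannot be lowered by one if $M$ divides $n$ and there is a Steiner system $S(2,k,M)$, that is, a $k$-graph on $M$ vertices in which every pair has degree one. By Wilson's theorem \cite{Wi}, such a system exists for all large $\Delta$ with $k\mid\Delta(\Delta-1)$. Let $\G$ consist of $n/M$ disjoint copies of it, so $\G$ is $\Delta$-regular. Fix a set $X$ of $n/M+1$ vertices, and let the edges of $\h$ be the $k$-sets with at most one vertex in $X$. Then $\delta^+_{k-1}(\h)=(1-\frac1M)n-(k-1)$. Each copy of the Steiner system in $\h$ covers at most one vertex of $X$, so $\h$ does not contain $\G$.

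For the ordinary codegree we gain a factor of about $k-1$. The \emph{link} of a vertex $v$ is the $(k-1)$-graph with edges $e\setminus\{v\}$, where $e$ runs over the edges containing $v$. A hypergraph is \emph{$d$-degenerate} if its vertices can be ordered so that each is the last vertex of at most $d$ edges.

\begin{theorem}\label{thm:co}
Let $k\ge2$, $\Delta\ge d\ge1$ and $\gamma>0$, and let $n$ be sufficiently large. If $\h$ is a $k$-graph on $n$ vertices with
\[
\delta_{k-1}(\h)\ge\Big(1-\frac1{\Delta+d}+\gamma\Big)n,
\]
then $\h$ contains every $k$-graph on $n$ vertices with maximum degree at most $\Delta$ whose links are all $d$-degenerate.
\end{theorem}

For $d=1$, which includes all linear hypergraphs, this is the constant of the Bollob\'as--Eldridge--Catlin conjecture. In general $d$ is a lower-order term. Indeed, let $k\ge 3$. If a $(k-1)$-graph with $s$ vertices and at most $\Delta$ edges has minimum degree $d$, then $sd\le(k-1)\Delta$ and $d\le s^{k-2}/(k-2)!$. Hence $d^{k-1}\le((k-1)\Delta)^{k-2}/(k-2)!\le3^{k-1}\Delta^{k-2}$, and we obtain the following.

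\begin{corollary}\label{cor:co}
Let $k\ge3$, $\Delta\ge1$ and $\gamma>0$, and let $n$ be sufficiently large. Minimum codegree
\[
\Big(1-\frac1{\Delta+3\Delta^{(k-2)/(k-1)}}+\gamma\Big)n
\]
forces every $k$-graph on $n$ vertices with maximum degree at most $\Delta$.
\end{corollary}

Suppose that $k$ is even and $\Delta+1=2^j$. A variant of the construction for Frankl's expanded cliques (see \cite{KS}) shows that Theorem~\ref{thm:co} with $d=1$ is optimal up to the term $\gamma n$, and hence that Corollary~\ref{cor:co} is asymptotically optimal. An \emph{expanded clique} consists of $\Delta+1$ disjoint blocks of size $k/2$, with the union of any two blocks as an edge. Let $\G$ be a disjoint union of expanded cliques with $n$ vertices in total. It is $\Delta$-regular and its links are $1$-degenerate. Label the vertices of $\h$ by elements of $\mathbb F_2^j$, using each label $n/2^j\pm1$ times, and let the edges be the $k$-sets with nonzero sum. Then $\delta_{k-1}(\h)\ge(1-\frac1{\Delta+1})n-k$. In an expanded clique of $\h$ the block sums are distinct, so they run over all of $\mathbb F_2^j$. Thus a copy of $\G$ determines the sum of all $n$ labels. Starting from a balanced labeling and changing at most one label, we can avoid this value.

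We split Theorem~\ref{thm:main} according to whether $\h$ resembles the first construction. A \emph{face} of $\h$ is a subset of an edge.

\begin{definition}
A $k$-graph $\h$ on $n$ vertices is \emph{$\xi$-extremal} if some set of $\lceil n/M\rceil$ vertices contains at most $\xi n^2$ faces of size two.
\end{definition}

\begin{theorem}[Nonextremal Case]\label{thm:NE}
For all $k\ge3$, $\Delta\ge2$ and $\xi>0$, Theorem~\ref{thm:main} holds for $k$-graphs $\h$ that are not $\xi$-extremal.
\end{theorem}

\begin{theorem}[Extremal Case]\label{thm:E}
For all $k\ge3$ and $\Delta\ge2$ there is $\xi>0$ such that Theorem~\ref{thm:main} holds for $\xi$-extremal $k$-graphs $\h$.
\end{theorem}

Together these two theorems give Theorem~\ref{thm:main}.

The proof in \cite{HZ}, like many others, covers $\h$ by separate pieces and joins them afterwards. This is not possible when the hypergraph $\G$ to be embedded is an expander. We instead put prices on the vertices of $\h$ and map the vertices of $\G$, in a random order, to cheap admissible images. Whatever the prices are, the expected total cost is at most about the total price of $V(\h)$. Brouwer's theorem then gives prices under which the expected load on $V(\h)$ is almost uniform. We round this random homomorphism to an almost injective one and remove the remaining collisions by absorption.

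Several ingredients are borrowed. Counting earlier neighbors in a random order goes back to the Caro--Wei bound and to Alon, Kahn and Seymour \cite{AKS}. The fixed-point step is the classical existence argument for market equilibria \cite{De}. Rounding a fractional matching subject to many linear constraints is an idea of Arora, Frieze and Kaplan \cite{AFK}. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS08,RRS09}.

Section 2 contains the general tools and the proof of Theorem~\ref{thm:NE}. Section 3 proves a robust form of Theorem~\ref{thm:co}, from which Section 4 deduces Theorem~\ref{thm:E}. Section 5 discusses what remains open.

\smallskip
\textbf{Notation.} Two distinct vertices are \emph{neighbors} if they lie in a common edge. Distances and components refer to this relation, and $N[v]$ consists of $v$ and its neighbors. Throughout, $D=k\Delta$. In a hypergraph with maximum degree at most $\Delta$ and edges of size at most $k$, a ball of radius $r$ therefore has at most $D^r$ vertices. We write $x_+=\max\{x,0\}$, and $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$, $k$ and $\Delta$.

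\section{Proof of Theorem~\ref{thm:NE}}

\subsection{Auxiliary lemmas and proof of Theorem~\ref{thm:NE}}

We work in a setting that also serves Sections 3 and 4. A \emph{system} of order $n$ consists of
\begin{itemize}
\item a hypergraph $\G$ on $n$ vertices with maximum degree at most $\Delta$, whose edges have sizes between $1$ and $k$ and may be repeated;
\item a set $V$ of size $n$;
\item for each edge $e$ of $\G$, a nonempty family $\h_e$ of subsets of $V$ that is closed under taking subsets.
\end{itemize}
For a partial map $\psi$ from $V(\G)$ to $V$, let $\psi(e)$ be the image of the part of $e$ on which $\psi$ is defined. We call $\psi$ a \emph{placement} if, for every edge $e$, it is injective on $e$ and $\psi(e)\in\h_e$. A placement of all of $V(\G)$ is a \emph{homomorphism}, and a bijective homomorphism is an \emph{embedding}. For $S\in\h_e$, a placement $\psi$ and $v\in V(\G)$, put
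\[
\bN_e(S)=S\cup\{y\in V:S\cup\{y\}\notin\h_e\},\qquad
A_\psi(v)=V\setminus\bigcup_{e\ni v}\bN_e(\psi(e\setminus\{v\})).
\]
Thus $A_\psi(v)$ is the set of images to which $v$ can be sent, or moved, so that the result is a placement. Note that $\bN_e(S)\subseteq\bN_e(S')$ if $S\subseteq S'\in\h_e$. All our systems will satisfy
\begin{equation}\label{eq:room}
|A_\psi(v)|\ge n/D\quad\text{for all $\psi$ and $v$.}
\end{equation}

A \emph{layering} is an ordered partition of $V(\G)$ into \emph{layers}, none of which contains two neighbors. Fix a layering, constants $0<\beta,\eta\le1/D$, and integers $t_v\ge\beta n$ for $v\in V(\G)$. Each \emph{price function} $f:V\to[0,1]$ then defines a random homomorphism $\varphi$. We place the layers from lowest to highest, with independent random choices for all vertices. If $\psi$ is the placement of the layers below $v$ and $A=A_\psi(v)$, then $v$ makes one of two moves.
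\begin{itemize}
\item With probability $\eta$ it makes a \emph{free move}, to a uniformly random vertex of $A$.
\item Otherwise it makes a \emph{cheap move}. It draws independent uniform numbers $\theta_y\in[0,\beta]$, lists the vertices $y\in A$ in increasing order of $f(y)+\theta_y$, and picks uniformly among the first $\min\{t_v,|A|\}$ entries.
\end{itemize}
Let $p_v^\psi$ be the resulting distribution. It is continuous in $f$, it depends on $\psi$ only through the images of the neighbors of $v$, and
\begin{equation}\label{eq:p}
\frac{\eta}{n}\le p_v^\psi(y)\le\frac1{\beta n}\quad\text{for }y\in A.
\end{equation}
We record two more properties.
\begin{itemize}
\item[(P1)] If $r$ vertices of $A$ have price at most $s$, then the first $r$ entries of the list have price at most $s+\beta$.
\item[(P2)] If $xn$ vertices of $V$ have price at most $s$, then the probability that $v$ makes a free move to a vertex of price above $s$ is at most $\eta D(1-x)\le1-x$.
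\end{itemize}

The following lemma is our main tool. Its proof occupies the next two subsections.

\begin{lemma}[Embedding lemma]\label{lem:emb}
Given $k,\Delta,L$ and constants $0<c<1$, $0<\eta\le1/D$ and $0<\beta\le c/(20D)$, let $n$ be sufficiently large. Consider a system of order $n$ satisfying \eqref{eq:room}, a layering with at most $L$ layers, and integers $t_v\ge\beta n$. Suppose that the following hold for every price function $f$.
\begin{itemize}
\item[(E1)] If $s\in[0,1]$ and exactly $xn$ vertices of $V$ have price at most $s$, then the expected number of $v$ with $f(\varphi(v))\le s+2\beta$ is at least $(x-3\beta)n$.
\item[(E2)] If $y\in V$ and $Z\subseteq V$ with $|Z|\ge n/D$, then the expected number of $v$ with $\varphi(v)\in Z$ and $y\in A_\varphi(v)$ is at least $2cn$.
\end{itemize}
Then the system has an embedding.
\end{lemma}

To verify (E2), suppose that the neighbors of $v$ lie in distinct layers, all below $v$. Let $y,z\in V$ satisfy $\{y\},\{z\}\in\h_e$ for all $e\ni v$. When a neighbor $u$ of $v$ is about to be placed, let $S_e$ be the image of the part of $e$ below $u$. An image for $u$ is \emph{safe} if it avoids
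\begin{equation}\label{eq:safe}
\begin{aligned}
&\bN_e(S_e)&&\text{for each edge $e$ containing $u$ but not $v$,}\\
&\bN_e(S_e\cup\{y\})\text{ and }\bN_e(S_e\cup\{z\})&&\text{for each edge $e$ containing $u$ and $v$.}
\end{aligned}
\end{equation}
If the lower neighbors of $v$ have safe images, then by induction the sets $S_e\cup\{y\}$ and $S_e\cup\{z\}$ in \eqref{eq:safe} belong to $\h_e$ and have size $|S_e|+1<|e|$.

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $v,y,z$ be as above and $0<\gamma<1$. Suppose that each neighbor of $v$ has at least $\gamma n$ safe images whenever the lower neighbors of $v$ have safe images. Then
\[
\P\big(\varphi(v)=z\text{ and }y\in A_\varphi(v)\big)\ge(\eta\gamma)^D/n.
\]
\end{lemma}

\begin{proof}
Safe images of $u$ lie in $A_\psi(u)$, where $\psi$ is the current placement. By \eqref{eq:p}, all neighbors of $v$ receive safe images with probability at least $(\eta\gamma)^{D-1}$. In that case $y,z\in A_\varphi(v)$, and $v$ goes to $z$ with probability at least $\eta/n$.
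\end{proof}

The next two lemmas are used to choose the layering. A property of vertices in an ordering of $V(\G)$ is \emph{local} if whether $v$ has it depends only on the order of the ball of radius two around $v$.

\begin{lemma}[Layering lemma]\label{lem:lay}
For every $\zeta>0$ there is $L=L(k,\Delta,\zeta)$ such that the following holds for large $n$. Consider at most $\Delta+2$ local properties, and suppose that in a uniformly random ordering the expected number of vertices with the $i$th property is at least $\alpha_in$. Then there is a layering with at most $L$ layers in which, for every $i$, at least $(\alpha_i-\zeta)n$ vertices have the $i$th property and have a ball of radius two whose vertices lie in distinct layers.
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels from $\{1,\dots,\lceil2D^4/\zeta\rceil\}$. A given ball of radius two has distinct labels with probability at least $1-\zeta/2$, and conditioned on this its order is uniform. So the number of vertices to be counted for the $i$th property has mean at least $(\alpha_i-\zeta/2)n$. Its variance is at most $D^4n$, and Chebyshev's inequality gives a suitable labeling. Finally, split each label class into at most $D$ layers by greedy coloring.
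\end{proof}

\begin{lemma}\label{lem:w}
Let $M\ge d>0$, and let $w_1,\dots,w_m\in[0,d]$ have sum at most $M-d$. Order $m$ items with these weights, together with a marker, uniformly at random, and let $W$ be the total weight before the marker. Then
\[
\P(W<x)\ge x/M\quad\text{for all }x\le M.
\]
The inequality is strict if $0<x<M$ and $0<w_i<d$ for some $i$.
\end{lemma}

\begin{proof}
We use induction on $m$. The statement is trivial if $x\le0$ or if all weights vanish. Otherwise, condition on the first object. If it is the marker, then $W=0<x$. If it is item $i$, we apply the induction hypothesis with $x-w_i$ and $M-w_i$. This gives
\[
(m+1)\,\P(W<x)\ge1+\sum_i\frac{x-w_i}{M-w_i}
=1+\frac{mx}M-\frac{M-x}M\sum_i\frac{w_i}{M-w_i}.
\]
The last sum is at most $\sum_iw_i/(M-d)\le1$, and it is less than $1$ if $0<w_i<d$ for some $i$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NE}]
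Let $\G$ be a $k$-graph on $n$ vertices with maximum degree at most $\Delta$. By adding disjoint edges, we may assume that it has fewer than $k$ isolated vertices. Take $V=V(\h)$, and let each $\h_e$ be the family of faces of $\h$. We drop the subscript from $\bN_e$. Since $\h$ has no isolated vertex, $\bN(\emptyset)=\emptyset$. Every face $S$ with $|S|\le k-1$ lies in a face of size $k-1$, so \eqref{eq:deg} gives
\begin{equation}\label{eq:face}
|\bN(S)|\le n/M+k.
\end{equation}
As $2\Delta<M$, condition \eqref{eq:room} holds.

Given an ordering or a layering, let $b(v)$ be the number of distinct nonempty sets of the form $\{u\in e:u\text{ is below }v\}$ with $e\ni v$. Then $b(v)\le\Delta$, and when $v$ is placed,
\begin{equation}\label{eq:blocked}
|V\setminus A_\psi(v)|\le b(v)(n/M+k).
\end{equation}

\begin{claim}\label{clm:b}
Let $\sigma=1/(M\cdot D!)$. In a uniformly random ordering, every vertex $v$ satisfies $\P(b(v)=0)\ge1/M$, and $\P(b(v)<j)\ge j/M+\sigma$ for $2\le j\le\Delta$.
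\end{claim}

\begin{proof}
The first bound holds because $|N[v]|\le M$. The probability in the second is a multiple of $1/D!$, so it is enough to show that it exceeds $j/M$. We may assume that $v$ is not isolated. Let $d$ be the largest degree of a pair $\{u,v\}$, attained by $u=u_1$.

Suppose that $d=1$. Then $b(v)$ is at most the number of neighbors below $v$, and this number is less than $j$ with probability at least $j/M$. If $v$ has fewer than $j$ neighbors, we are done. Otherwise, since $k\ge3$, with positive probability exactly $j$ neighbors are below $v$ and two of them lie in the same edge through $v$. This also gives $b(v)<j$.

Suppose that $d\ge2$. Fix an auxiliary order $\prec$ on the neighbors of $v$ that starts with $u_1$. Let $w(u)$ be the number of distinct sets $\{u'\in e\setminus\{v\}:u'\preceq u\}$ with $u,v\in e$. Then $w(u_1)=1$, and $w(u)$ is at most the degree of $\{u,v\}$. Hence $w(u)\le d$ and
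\[
\sum_uw(u)\le(k-1)\Delta-(d-1)=M-d.
\]
Each set counted by $b(v)$ has a $\prec$-last vertex $u$, and it is the part below $v$ of a set counted by $w(u)$. So $b(v)$ is at most the sum of $w(u)$ over the neighbors $u$ below $v$. The strict form of Lemma~\ref{lem:w} completes the proof.
\end{proof}

Choose constants
\[
1/n\ll\beta\ll c\ll\eta,\zeta\ll\kappa\ll\xi.
\]
Call $v$ a \emph{follower} if exactly one neighbor $u$ is below $v$, and $b(u)=0$. In a random ordering, a non-isolated vertex is a follower with probability at least $D^{-4}$, and any vertex is above all its neighbors with probability at least $1/D$. By Lemma~\ref{lem:lay} and Claim~\ref{clm:b}, there is a layering with at most $L(k,\Delta,\zeta)$ layers that has
\begin{itemize}
\item at least $(1/M-\zeta)n$ vertices with $b(v)=0$;
\item at least $(j/M+\sigma-\zeta)n$ vertices with $b(v)<j$, for each $2\le j\le\Delta$;
\item at least $n/(4D^4)$ followers;
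\item at least $n/(2D)$ vertices whose neighbors lie in distinct lower layers.
\end{itemize}
Put $t_0=\lfloor(1/M-\kappa)n\rfloor$. Let $t_v=t_0$ if $b(v)=0$, and $t_v=\lceil\beta n\rceil$ otherwise. It remains to verify the hypotheses of Lemma~\ref{lem:emb}.

For (E2), let $v$ be a vertex whose neighbors lie in distinct lower layers, and let $y,z\in V$. There are at most $2\Delta\le M-1$ sets in \eqref{eq:safe}, so by \eqref{eq:face} there are always at least $n/(2M)$ safe images. Summing the bound of Lemma~\ref{lem:abs} over these $v$ and over $z\in Z$ gives (E2).

For (E1), fix $f$, $s$ and $x$, and say that $v$ \emph{succeeds} if $f(\varphi(v))\le s+2\beta$.

\smallskip
\noindent\textbf{Case 1.} $xn\le t_0$.

If $b(v)=0$, then $A_\psi(v)=V$, and by (P1) a cheap move of $v$ succeeds with probability at least $xn/t_0$. The expected number of successes is at least $(1-\eta)(1/M-\zeta)n\cdot xn/t_0\ge xn$.

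\smallskip
\noindent\textbf{Case 2.} $xn>t_0$ and $x\le1/M+2\beta$.

Now every cheap move of a vertex with $b(v)=0$ succeeds. Let $v$ be a follower with lower neighbor $u$, and suppose that both make cheap moves. Then $\varphi(u)$ is uniform in a set $X_u$ of $t_0$ vertices, all of price at most $s+\beta$. Since $\h$ is not $\xi$-extremal and $\kappa\ll\xi$, the set $X_u$ contains at least $\xi n^2/2$ faces of size two. Hence, with probability at least $\xi/2$, the vertex $\varphi(u)$ has at least $\xi n/2\ge t_v$ neighbors in $X_u$. These all lie in $A_\psi(v)$, so $v$ succeeds by (P1). The expected number of successes is therefore at least
\[
(1-\eta)\Big(\frac1M-\zeta\Big)n+\frac n{4D^4}\cdot(1-\eta)^2\,\frac\xi2\ge\frac nM\ge(x-3\beta)n.
\]

\noindent\textbf{Case 3.} $(j-1)/M+2\beta<x\le j/M+2\beta$ for some $2\le j\le\Delta$.

By \eqref{eq:blocked}, if $b(v)<j$ then $A_\psi(v)$ contains at least $t_v$ vertices of price at most $s$. So every cheap move of $v$ succeeds. The expected number of successes is at least $(1-\eta)(j/M+\sigma-\zeta)n\ge jn/M\ge(x-3\beta)n$.

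\smallskip
\noindent\textbf{Case 4.} $x>\Delta/M+2\beta$.

As in Case 3, all cheap moves succeed. By (P2), each vertex succeeds with probability at least $x$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:emb}}

Let $\lambda_f(y)$ be the expected number of vertices that $\varphi$ maps to $y$. The \emph{defect} of a homomorphism is the number of vertices of $V$ outside its image. A \emph{statistic} is a function $X(\varphi)=\sum_vg_v(\varphi)$, where each $g_v$ takes values in $[0,1]$ and depends only on the restriction of $\varphi$ to $N[v]$. We prove the following lemma in the next subsection.

\begin{lemma}[Rounding lemma]\label{lem:round}
Given $k,\Delta,L$ and $0<\beta,\eta\le 1/D$, let $n$ be sufficiently large. Fix a system of order $n$ satisfying \eqref{eq:room}, a layering with at most $L$ layers, integers $t_v\ge\beta n$, and a price function $f$. For every family of at most $n^{D+3}$ statistics, there is a homomorphism $\varphi_0$ with defect at most
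\[
\sum_{y\in V}(\lambda_f(y)-1)_++\beta n
\]
such that $|X(\varphi_0)-\E X(\varphi)|\le\beta n$ for every $X$ in the family.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
By (E1), the expected number of $v$ with $f(\varphi(v))>s+2\beta$ is at most $|\{y:f(y)>s\}|+3\beta n$. Integrating over $s\in[0,1]$, we find that every $f$ satisfies
\begin{equation}\label{eq:cost}
\sum_yf(y)\lambda_f(y)=\sum_v\E f(\varphi(v))\le\sum_yf(y)+5\beta n.
\end{equation}
The map $\Phi:[0,1]^V\to[0,1]^V$ given by
\[
\Phi(f)(y)=\min\big\{1,\,(f(y)+\lambda_f(y)-1)_+\big\}
\]
is continuous, so by Brouwer's theorem it has a fixed point $f$. For this $f$ we have $f(y)=1$ whenever $\lambda_f(y)>1$, and $f(y)=0$ whenever $\lambda_f(y)<1$. Hence \eqref{eq:cost} gives
\[
\sum_y(\lambda_f(y)-1)_+=\sum_yf(y)(\lambda_f(y)-1)\le5\beta n.
\]

There are at most $n^{D+2}$ sets of the form $A_\psi(u)$. For each such set $Z$ and each $y\in V$, consider the statistic
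\[
X_{y,Z}(\varphi)=|\{v:\varphi(v)\in Z,\ y\in A_\varphi(v)\}|.
\]
By Lemma~\ref{lem:round} and (E2), there is a homomorphism $\varphi_0$ of defect at most $6\beta n$ with $X_{y,Z}(\varphi_0)\ge cn$ for all these $y$ and $Z$.

We now lower the defect one step at a time, moving at most two vertices in each step. Let $\varphi'$ be the current homomorphism, and suppose that its defect is positive. Choose $y$ outside its image and a vertex $u$ that shares its image with another vertex. Put $Z=A_{\varphi'}(u)$. At most $12\beta n$ vertices have been moved so far, and $(12\beta n+1)D<cn$. So some $v$ counted by $X_{y,Z}(\varphi_0)$ is such that $N[v]$ contains neither $u$ nor a moved vertex. Then $\varphi'(v)\in A_{\varphi'}(u)$ and $y\in A_{\varphi'}(v)$. Move $u$ to $\varphi'(v)$ and $v$ to $y$. No edge contains both $u$ and $v$, so we obtain a homomorphism, and its image is the old image together with $y$. After at most $6\beta n$ steps we reach an embedding.
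\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

We use Chernoff's bound in the following form. If $Z$ is a sum of independent random variables with values in $[0,a]$ and $\E Z\le\mu$, then
\begin{equation}\label{eq:ch}
\P(|Z-\E Z|\ge t)\le2e^{-t^2/(3a\mu)}\quad\text{for }0<t\le\mu.
\end{equation}
Put $B=D^{2L}$, $\delta=n^{-1/10}$ and $r=\lceil\sqrt n\rceil$. Implicit constants may depend on $k,\Delta,L$ and $\beta$. In each use of \eqref{eq:ch} below the failure probability is $e^{-\Omega(n^{3/10})}$, so we may take union bounds over $n^{O(1)}$ events.

Split each layer greedily into at most $B$ classes in which any two vertices have distance greater than $2L$. List the classes as $T_1,\dots,T_m$, with lower layers first, so $m\le LB$. Let $\lambda_i(y)$ be the expected number of vertices of $T_i$ that are mapped to $y$. We enlarge the given family by the statistics
\[
Y_{i,y}(\varphi)=\beta n\sum_{u\in T_i}p_u^\varphi(y),
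\]
where $p_u^\varphi$ is determined by the restriction of $\varphi$ to the layers below $u$. These have mean $\beta n\lambda_i(y)$.

For a placement $\psi$ of $T_1\cup\dots\cup T_{i-1}$, let $\E_\psi$ denote expectation when the random process is continued from $\psi$. Consider a statistic $X=\sum_vg_v$. A placed vertex can influence $g_v$ only along a path to $N[v]$ on which the layers increase. Therefore $\E_\psi g_v$ depends only on the images of vertices within distance $L$ of $v$, and this ball contains at most one vertex of each class. It follows that, for every placement $\psi'$ extending $\psi$ to $T_i$,
\begin{equation}\label{eq:lin}
\E_{\psi'}X-\E_\psi X=\sum_{u\in T_i}\Big(h_u(\psi'(u))-\sum_yp_u^\psi(y)h_u(y)\Big).
\end{equation}
Here $h_u:V\to[0,B]$ is the sum of $\E_{\psi'}g_v$ over all $v$ within distance $L$ of $u$, viewed as a function of $\psi'(u)$ and set to zero outside $A_\psi(u)$. It depends on $\psi$ only within distance $2L$ of $u$. So as $u$, $\psi$ and $X$ vary, there are only $n^{O(1)}$ functions of the form $p_u^\psi$ or $p_u^\psi h_u$. We call them \emph{test functions}. By \eqref{eq:p}, their values are $O(1/n)$.

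\smallskip
\noindent\textbf{Step 1.} \emph{Reserving vertices for each class.}

Let $\tau=\beta/(4m)$ and $\rho_i(y)=\lambda_i(y)+\tau$, so that $\tau\le\rho_i(y)\le2/\beta$. Do the following independently for each $y\in V$. Lay consecutive half-open intervals of lengths $\rho_1(y),\dots,\rho_m(y)$ on the real line, and translate $\mathbb Z$ by a uniformly random number in $[0,1)$. For each point of the translate in the $i$th interval, make a copy of $y$ and put it into one of the sets $W_{i,1},\dots,W_{i,r}$, chosen uniformly at random.

The expected number of copies of $y$ in $W_{i,j}$ is $\rho_i(y)/r$. The total number $\nu(y)$ of copies of $y$ equals its mean $\lambda_f(y)+\beta/4$ rounded up or down, so $\E(\nu(y)-1)_+=(\lambda_f(y)+\beta/4-1)_+$. By \eqref{eq:ch}, we can fix an outcome such that
\begin{equation}\label{eq:copies}
\sum_y(\nu(y)-1)_+\le\sum_y(\lambda_f(y)-1)_++\beta n/2
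\end{equation}
and, for all $i$, $j$ and all test functions $\chi$,
\begin{equation}\label{eq:test}
\Big|\,r\sum_{y\in W_{i,j}}\frac{\chi(y)}{\rho_i(y)}-\sum_{y\in V}\chi(y)\Big|\le\delta.
\end{equation}
In \eqref{eq:test}, each vertex of $V$ contributes an independent term of size $O(r/n)$ to the first sum.

\smallskip
\noindent\textbf{Step 2.} \emph{Placing the classes.}

We place $T_1,\dots,T_m$ in turn, changing the conditional expectation of each statistic by $O(\delta n)$ per class. Suppose that we have placed the classes before $T_i$ in this way, obtaining $\psi$, and write $p_u=p_u^\psi$. The statistic $Y_{i,y}$ is determined by $\psi$, so
\[
\sum_{u\in T_i}p_u(y)=\lambda_i(y)+O(\delta)\le\rho_i(y)-\tau/2.
\]
By \eqref{eq:ch}, a random partition of $T_i$ gives parts $T_{i,1},\dots,T_{i,r}$ with $|T_{i,j}|\le2\sqrt n$ and $r\sum_{u\in T_{i,j}}p_u(y)\le\rho_i(y)$ for all $j$ and $y$. For $u\in T_{i,j}$ and a copy $y\in W_{i,j}$, put
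\[
q(u,y)=\frac{r\,p_u(y)}{(1+\delta)\rho_i(y)}.
\]
The column sums of this matrix are at most $1$. By \eqref{eq:test}, its row sums lie in $[1-2\delta,1]$. By the Birkhoff--von Neumann theorem, there is a random matching between $T_{i,j}$ and $W_{i,j}$ that contains each pair $(u,y)$ with probability $q(u,y)$. Choose these matchings independently for $j=1,\dots,r$. Extend $\psi$ to $\psi'$ by sending each matched $u$ to its partner, and each unmatched $u$ to a fixed vertex of $A_\psi(u)$.

Each $u$ is unmatched with probability at most $2\delta$. Together with \eqref{eq:test}, this gives
\[
\E h_u(\psi'(u))=\sum_yp_u(y)h_u(y)+O(\delta).
\]
The $r$ parts contribute independently to $\sum_uh_u(\psi'(u))$, each at most $2B\sqrt n$. So by \eqref{eq:ch} there is an outcome in which at most $3\delta n$ vertices are unmatched and the right side of \eqref{eq:lin} is $O(\delta n)$ for every statistic. This completes the placement of $T_i$.

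After $m$ classes we have a homomorphism $\varphi_0$ with $|X(\varphi_0)-\E X(\varphi)|=O(\delta n)$ for every statistic. Each copy is used by at most one matched vertex. So the defect is at most $\sum_y(\nu(y)-1)_++3m\delta n$, and the lemma follows from \eqref{eq:copies}. \qed

\section{Proof of Theorem~\ref{thm:co}}

We prove a version that tolerates small errors, since this is what the extremal case needs.

\begin{lemma}\label{lem:rob}
For all $k\ge2$, $\Delta\ge d\ge1$ and $0<\gamma<1/(\Delta+d)$, there is $\epsilon>0$ such that the following holds for large $n$. Put $a=1/(\Delta+d)-\gamma$. Consider a system of order $n$ in which the edges of size $k$ form a $k$-graph with $d$-degenerate links. Suppose that
\begin{itemize}
\item[(i)] $|\bN_e(S)|\le an$ for every edge $e$ and every $S\in\h_e$ with $|S|<|e|$;
\item[(ii)] all but at most $\epsilon n$ edges $e$ are \emph{regular}, meaning that $|\bN_e(S)|\le\epsilon n$ for every $S\in\h_e$ with $|S|<|e|$ and $|S|\le k-2$;
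\item[(iii)] each $y\in V$ satisfies $\{y\}\in\h_e$ for all but at most $\epsilon n$ edges $e$.
\end{itemize}
Then the system has an embedding.
\end{lemma}

Theorem~\ref{thm:co} follows by letting each $\h_e$ consist of the edges of $\h$ and all sets of size at most $k-1$. Indeed, $\bN_e(S)=S$ whenever $|S|\le k-2$.

\begin{proof}[Proof of Lemma~\ref{lem:rob}]
Write $K=\Delta+d$, and choose $1/n\ll\epsilon\ll\beta\ll c\ll\eta\ll\gamma$. By (i), every set $A_\psi(v)$ has size at least $n-\Delta an\ge n/K$, so \eqref{eq:room} holds.

In this proof, $b(v)$ is the number of edges of size $k$ in which $v$ is the highest vertex. For each $v$, fix an order $\prec_v$ on its neighbors in which each neighbor $u$ is the last vertex of $e\setminus\{v\}$ for $w_v(u)\le d$ edges $e\ni v$ of size $k$. Then $\sum_uw_v(u)\le\Delta=K-d$, and $b(v)$ is at most the sum of $w_v(u)$ over the neighbors $u$ below $v$. By Lemma~\ref{lem:w}, a uniformly random ordering satisfies $\P(b(v)<j)\ge j/K$ for $1\le j\le\Delta$.

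Call $v$ \emph{good} if its neighbors lie in distinct lower layers, in the order $\prec_v$. The corresponding event in a random ordering has probability at least $1/D!$. Lemma~\ref{lem:lay} gives a layering, with a number of layers bounded in terms of $k,\Delta,\gamma$, that has at least $n/(2\cdot D!)$ good vertices and at least $(j/K-\gamma/2)n$ vertices with $b(v)<j$, for each $1\le j\le\Delta$. Put $t_v=\lceil\beta n\rceil$ for all $v$. We verify the hypotheses of Lemma~\ref{lem:emb}.

For (E1), note that all but at most $\beta n$ vertices $v$ lie only in regular edges. When such a vertex is placed, $|V\setminus A_\psi(v)|\le b(v)an+\Delta\epsilon n$. By (P1), its cheap move has price at most $s+\beta$ provided that $x\ge b(v)a+2\beta$. If $x<2\beta$, there is nothing to prove. If $(j-1)a+2\beta\le x<ja+2\beta$ for some $1\le j\le\Delta$, then the expectation in (E1) is at least
\[
(1-\eta)\Big(\frac jK-\frac\gamma2\Big)n-\beta n\ge(ja-\beta)n\ge(x-3\beta)n.
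\]
If $x\ge\Delta a+2\beta$, then by (P2) it is at least $(x-\beta)n$.

For (E2), fix $y$ and $Z$. By (ii) and (iii), there are at least $n/(4\cdot D!)$ good vertices $v$ such that all edges meeting $N[v]$ are regular and $\{y\}\in\h_e$ for all $e\ni v$. Fix such a vertex. Since $|\bN_e(\emptyset)|\le\epsilon n$ for $e\ni v$, at least $n/(2D)$ vertices $z\in Z$ also satisfy $\{z\}\in\h_e$ for all $e\ni v$.

Fix such a $z$, and consider the sets in \eqref{eq:safe} for a neighbor $u$ of $v$. All have size at most $an$. The two sets belonging to an edge $e\ni u,v$ have size at most $\epsilon n$, unless $|e|=k$ and $u$ is the highest vertex of $e\setminus\{v\}$. As $v$ is good, there are exactly $w_v(u)$ such edges. So at most
\[
(\Delta-w_v(u))+2w_v(u)\le K
\]
of the sets are larger than $\epsilon n$. The number of safe images is therefore at least $n-Kan-2\Delta\epsilon n\ge\gamma n$. By Lemma~\ref{lem:abs}, the expectation in (E2) is at least
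\[
\frac n{4\cdot D!}\cdot\frac n{2D}\cdot\frac{(\eta\gamma)^D}n\ge2cn.\qedhere
\]
\end{proof}

\section{The extremal case}

We now prove Theorem~\ref{thm:E}. Let $1/n\ll\theta\ll1$ and $\xi=\theta^4$. Let $\h$ be a $\xi$-extremal $k$-graph satisfying the hypotheses of Theorem~\ref{thm:main}, and let $\G$ have $n$ vertices and maximum degree at most $\Delta$. As in Section 2, $\bN(S)$ is defined with respect to the faces of $\h$, and \eqref{eq:face} holds.

Our plan is to enlarge the sparse set of $\h$ to a set $X$ containing all atypical vertices, and to cover $X$ by an almost independent set of $\G$. The rest of $\h$ is then dense enough for Lemma~\ref{lem:rob}.

\subsection{Classification of vertices}

Let $X_0$ be a set of $\lceil n/M\rceil$ vertices containing at most $\theta^4n^2$ faces of size two. A vertex is \emph{typical} if it lies in $X_0$ and has at most $\theta^2n$ neighbors in $X_0$. All but at most $2\theta^2n$ vertices of $X_0$ are typical.

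\begin{claim}\label{clm:small}
Let $S$ be a face such that either $|S|\le k-1$ and $S$ contains a typical vertex, or $|S|\le k-2$. Then $|\bN(S)\setminus X_0|\le3\theta^2n$.
\end{claim}

\begin{proof}
If $S$ contains a typical vertex $x$, then $\bN(S)\supseteq\bN(\{x\})$ contains at least $n/M-\theta^2n$ vertices of $X_0$, and \eqref{eq:face} gives the bound. Now let $|S|\le k-2$. If $S\cup\{x\}$ is a face for some typical $x$, we apply the first case to it. Otherwise $\bN(S)$ contains all typical vertices, of which there are at least $n/M-2\theta^2n$, and \eqref{eq:face} again gives the bound.
\end{proof}

Applying the claim to singletons, we see that at most $3\theta n$ vertices outside $X_0$ have more than $\theta n$ typical non-neighbors. Add them to $X_0$ to form $X$, and put
\[
Y=V(\h)\setminus X,\qquad q=\lceil|X|-n/M\rceil.
\]
Then $q\le4\theta n$, and at most $4\theta n$ vertices of $X$ are not typical.

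\subsection{Covering $X$}

The exact form of \eqref{eq:deg} is needed for the next claim.

\begin{claim}\label{clm:match}
The set $X$ contains $q$ disjoint faces of size two.
\end{claim}

\begin{proof}
Every vertex $x$ lies in a face $S$ of size $k-1$. The other $k-2$ vertices of $S$ are neighbors of $x$, and so are the vertices that extend $S$ to an edge. By \eqref{eq:deg}, $x$ has at least $(1-1/M)n$ neighbors. So the faces of size two in $X$ form a graph of minimum degree at least $q$.

Suppose that a maximum matching in this graph has fewer than $q$ edges. Take two uncovered vertices. They send at least $2q$ edges to the matching, so they send at least three to one matching edge. This gives an augmenting path, a contradiction.
\end{proof}

\begin{claim}\label{clm:I}
There is a set $I\subseteq V(\G)$ of size $|X|$ in which the pairs of neighbors form a matching of size at most $q$.
\end{claim}

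\begin{proof}
The graph formed by the pairs of neighbors in $\G$ has maximum degree at most $M-1$, and $M\ge5$. Let $r\le n/M$ be the number of its components that are copies of $K_M$. By Brooks' theorem \cite{Br}, the rest of the graph is $(M-1)$-colorable. So there is an independent set $I_0$ that meets each of these $r$ components and has size at least
\[
r+\frac{n-rM}{M-1}=\frac{n-r}{M-1}\ge\frac nM.
\]
If $r\le n/(2M)$, then $|I_0|\ge n/M+n/(2M^2)\ge|X|$. Otherwise $r\ge q$, and we add to $I_0$ a second vertex from $q$ of these components. In both cases, any $|X|$ vertices of the resulting set will do.
\end{proof}

By the two claims, there is a bijection $\psi_0:I\to X$ that sends each pair of neighbors to a face. For every edge $e$ of $\G$, the set $\psi_0(e\cap I)$ is then a face of size at most two.

\subsection{Completing the embedding}

Define a system of order $|Y|$ on the sets $V(\G)\setminus I$ and $Y$. For each edge $e$ of $\G$ it has the edge $e\setminus I$, which is nonempty because $k\ge3$, with the family
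\[
\h_e=\{S\subseteq Y:S\cup\psi_0(e\cap I)\text{ is a face of }\h\}.
\]
An embedding of this system, together with $\psi_0$, is a copy of $\G$ in $\h$. Note that $\bN_e(S)=\bN(S\cup\psi_0(e\cap I))\cap Y$.

Let $d=\Delta$ if $k\ge4$, and $d=\Delta-1$ if $k=3$. The links of $\G$ are $d$-degenerate; for $k=3$ this holds because a graph of minimum degree $\Delta\ge2$ has more than $\Delta$ edges. In both cases $\Delta+d\le M-2$. We check the hypotheses of Lemma~\ref{lem:rob} with $\gamma=1/M^2$.

Since $|Y|\ge(1-1/M-4\theta)n$ and $\frac1{M-1}<\frac1{M-2}-\frac1{M^2}$, we have
\[
\frac nM+k\le\Big(\frac1{\Delta+d}-\gamma\Big)|Y|.
\]
So (i) follows from \eqref{eq:face}.

For all but at most $8\Delta\theta n$ edges $e$, the set $\psi_0(e\cap I)$ is empty or consists of one typical vertex. For these edges, Claim~\ref{clm:small} gives $|\bN_e(S)|\le3\theta^2n$ whenever $S\in\h_e$ and $|S|\le k-2$. This proves (ii), since $\theta$ is small.

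Finally, each $y\in Y$ has at most $\theta n$ typical non-neighbors. So $\{y\}\in\h_e$ for all but at most $9\Delta\theta n$ edges $e$, which proves (iii). Lemma~\ref{lem:rob} now provides the embedding, and Theorem~\ref{thm:E} follows. \qed

\section{Concluding remarks}

Theorem~\ref{thm:main} gives the exact threshold when a Steiner system $S(2,k,M)$ exists and $M$ divides $n$. For any other large $\Delta$, the construction with the nearest smaller admissible degree shows that the correct denominator is $(k-1)\Delta-O_k(1)$. We have not determined it exactly.

For the ordinary codegree our answer is less complete. Let $t_k(\Delta)$ be the infimum of all $t$ such that, for large $n$, minimum codegree $tn$ forces every $k$-graph on $n$ vertices with maximum degree at most $\Delta$. Corollary~\ref{cor:co} and the second construction give, for even $k\ge 4$,
\[
\frac1{\Delta+3\Delta^{(k-2)/(k-1)}}\le1-t_k(\Delta)\le2^{-\lfloor\log_2(\Delta+1)\rfloor}.
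\]
The two sides agree asymptotically when $\Delta+1$ is a power of two, and are always within a factor $2+o(1)$. The lower bound also holds for odd $k$, where we make no claim of optimality.

It is natural to ask whether $t_k(\Delta)\le\Delta/(\Delta+1)$ for all $k$ and $\Delta$, that is, whether Theorem~\ref{thm:co} holds with $d$ replaced by $1$ in the degree condition. We could not prove this. For perfect tilings by the complete $3$-graph on four vertices, such a bound would give the known threshold $3/4$ \cite{KM,LM}, whereas Theorem~\ref{thm:co} gives $4/5$. Our argument bounds a union of sets $\bN_e(S)$ by the sum of their sizes. When the links are dense, an improvement would have to use the overlaps between these sets.

Finally, Lemma~\ref{lem:rob} allows a different family for each edge. So if each edge $e$ of $\G$ is assigned its own $k$-graph on $V$ satisfying the degree condition of Theorem~\ref{thm:co}, then a single bijection maps every edge into the $k$-graph assigned to it.

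\begin{thebibliography}{99}

\bibitem{AB} M.~Aigner and S.~Brandt. Embedding arbitrary graphs of maximum degree two. \emph{J. London Math. Soc. (2)}, 48:39--51, 1993.

\bibitem{AF} N.~Alon and E.~Fischer. 2-factors in dense graphs. \emph{Discrete Math.}, 152:13--23, 1996.

\bibitem{AKS} N.~Alon, J.~Kahn, and P.~D. Seymour. Large induced degenerate subgraphs. \emph{Graphs Combin.}, 3:203--211, 1987.

\bibitem{AFK} S.~Arora, A.~Frieze, and H.~Kaplan. A new rounding procedure for the assignment problem with applications to dense graph arrangement problems. \emph{Math. Program.}, 92:1--36, 2002.

\bibitem{BE} B.~Bollob\'as and S.~E. Eldridge. Packings of graphs and applications to computational complexity. \emph{J. Combin. Theory Ser. B}, 25:105--124, 1978.

\bibitem{Br} R.~L. Brooks. On colouring the nodes of a network. \emph{Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{Ca} P.~A. Catlin. \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}. PhD thesis, Ohio State University, 1976.

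\bibitem{CSS} B.~Csaba, A.~Shokoufandeh, and E.~Szemer\'edi. Proof of a conjecture of Bollob\'as and Eldridge for graphs of maximum degree three. \emph{Combinatorica}, 23:35--72, 2003.

\bibitem{De} G.~Debreu. Market equilibrium. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 42:876--878, 1956.

\bibitem{DHLP} M.~Delcourt, C.~Henderson, T.~Lesgourgues, and L.~Postle. Hypergraph Hajnal--Szemer\'edi. arXiv:2611.26513, 2026.

\bibitem{Di} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{HM} A.~Halfpap and V.~Magnan. Positive co-degree thresholds for spanning structures. Preprint, 2024.

\bibitem{HS} H.~H\`an and M.~Schacht. Dirac-type results for loose Hamilton cycles in uniform hypergraphs. \emph{J. Combin. Theory Ser. B}, 100:332--346, 2010.

\bibitem{HZ} J.~Han and Y.~Zhao. Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs. \emph{J. Combin. Theory Ser. A}, 132:194--223, 2015.

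\bibitem{KM} P.~Keevash and R.~Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.}, 233(1098), 2015.

\bibitem{KS} P.~Keevash and B.~Sudakov. On a hypergraph Tur\'an problem of Frankl. \emph{Combinatorica}, 25:673--706, 2005.

\bibitem{LY} J.~Lin and H.~Yang. Packing sufficiently large graphs with one bounded maximum degree. arXiv:2612.05794, 2026.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.}, 31:679--712, 2015.

\bibitem{LuY} H.~Lu and F.~Yuan. On the codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs. arXiv:2607.09245, 2026.

\bibitem{LS} L.~Lu and L.~Sz\'ekely. Using Lov\'asz local lemma in the space of random injections. \emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{My} R.~Mycroft. Packing $k$-partite $k$-uniform hypergraphs. \emph{J. Combin. Theory Ser. A}, 138:60--132, 2016.

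\bibitem{MZ} R.~Mycroft and C.~Z\'arate-Guer\'en. Positive codegree thresholds for perfect matchings in hypergraphs. Preprint, 2025.

\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala, and M.~Stein. Towards a hypergraph version of the P\'osa--Seymour conjecture. \emph{Adv. Comb.}, Paper No.~3, 2023.

\bibitem{RRS08} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. An approximate Dirac-type theorem for $k$-uniform hypergraphs. \emph{Combinatorica}, 28:229--260, 2008.

\bibitem{RRS09} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. Perfect matchings in large uniform hypergraphs with large minimum collective degree. \emph{J. Combin. Theory Ser. A}, 116:613--636, 2009.

\bibitem{Wi} R.~M. Wilson. An existence theory for pairwise balanced designs, III: Proof of the existence conjectures. \emph{J. Combin. Theory Ser. A}, 18:71--79, 1975.

\end{thebibliography}

\end{document}
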